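\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Ou}{\mathcal{O}}
\newcommand{\hh}{\hat{h}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}

\title{Lehmer's conjecture for generic Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Denis's Lehmer conjecture, in the form stated by Ghioca over finitely generated fields, for the generic
Drinfeld $\bF_q[t]$-module of every rank $r\geq 2$. In particular, it holds for every rank two Drinfeld module of
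generic characteristic whose $j$-invariant is transcendental over $\bF_q(t)$. The canonical height of a non-torsion
point of degree $D$ is bounded below by $c/D$, with no logarithmic loss and no separability assumption. The proof
proceeds by specialization to a module on which $t$ acts as an inseparable lift of Frobenius. The conjecture remains
open for modules of generic characteristic over global fields.
\end{abstract}

\maketitle

\section{Introduction}

Lehmer's problem asks whether the Weil height of a nonzero algebraic number of degree $D$, other than a root of
unity, is at least $c/D$ for an absolute constant $c>0$. Dobrowolski \cite{Do} proved this up to a factor
$(\log\log D/\log D)^3$. His argument uses the fact that the endomorphism $x\mapsto x^p$ of the multiplicative group
lifts Frobenius. This forces congruences between the conjugates of $\alpha$ and those of $\alpha^p$, which are then
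played against an upper bound for a discriminant. The logarithms come from that upper bound: for $N$ points of small
height, the logarithm of the discriminant can be as large as $N\log N$.

In positive characteristic, the role of the multiplicative group is taken by Drinfeld modules. Let $A=\bF_q[t]$, let
$L$ be a finitely generated field over $\bF_q$, and let $\phi$ be a Drinfeld $A$-module of rank $r$ over $L$. A normal
projective model of $L$, together with an ample class, determines a Weil height $h$ on $\overline{L}$ and hence a
canonical height
	$$
	\hh(\alpha)=\lim_{n\to\infty}q^{-rn}\,h(\phi_{t^n}(\alpha)).
	$$
The Lehmer conjecture for $\phi$ says that there is a constant $c>0$ such that
	\begin{equation}
	\label{eq-lehmer}
	\hh(\alpha)\geq\frac{c}{[L(\alpha):L]}
	\end{equation}
for all non-torsion $\alpha\in\overline{L}$. It was made by Denis \cite{De} over global fields, and it is stated over
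finitely generated fields by Ghioca (\cite{Gh}, conjecture 1.1).

Denis proved the analogue of Dobrowolski's bound for separable points of the Carlitz module. Demangos \cite{Dem}
obtained bounds of a similar kind for modules with sufficiently many supersingular primes. Over global fields, Bosser
and Galateau \cite{BG} improved the estimates in the case of complex multiplication and gave a bound polynomial in the
degree for all modules. The conjecture is also known for special classes of points, namely abelian points
\cite{DP} and, given a supersingular prime, purely inseparable points \cite{BG}. An approach through a single local
height was proposed in \cite{Pa}, but Ghioca \cite{Gh} showed that the local form of (\ref{eq-lehmer}) is false, and he
proved a polynomial substitute in finite characteristic. To our knowledge, (\ref{eq-lehmer}) has not been established
for any Drinfeld module of generic characteristic. For comparison, Silverman's bound \cite{Si} for non-isotrivial
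elliptic curves over function fields has the shape $c/D^2$.

In this paper, we prove the conjecture for the generic module of each rank $r\geq 2$. Over $\overline{L}$, any
Drinfeld module is isomorphic to one with
	$$
	\phi_t=\theta+g_1\tau+\cdots+g_{r-1}\tau^{r-1}+\tau^r,
	$$
where $\tau(x)=x^q$. Following Breuer \cite{Br}, we call it \emph{sufficiently generic} if
$\theta,g_1,\dots,g_{r-1}$ are algebraically independent over $\bF_q$. In rank $2$, this says that the characteristic
is generic and that the $j$-invariant is transcendental over $\bF_q(\theta)$.

\begin{theorem}
\label{thm-generic}
Let $\phi$ be a sufficiently generic Drinfeld $A$-module of rank $r\geq2$ over a finitely generated field $L$. Then
there is a constant $c>0$ such that (\ref{eq-lehmer}) holds for all non-torsion $\alpha\in\overline{L}$.
\end{theorem}

We deduce this from a stronger statement, in which the height is measured with respect to the single coefficient
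$g_{r-1}$ and the constant is explicit. Let $k$ be an algebraically closed field containing $\bF_q$, put $K=k(u)$, and
normalize the Weil height on $\Kb$ so that it vanishes on $k$ and $h(u)=1$. Consider a Drinfeld module of the form
	\begin{equation}
	\label{eq-phi}
	\phi_t=c_0+c_1\tau+\cdots+c_{r-2}\tau^{r-2}+u\tau^{r-1}+\tau^r,\qquad c_i\in k.
	\end{equation}

\begin{theorem}
\label{thm-main}
Let $r\geq2$, and suppose that $c_0,\dots,c_{r-2}$ generate a proper ideal of the ring $\bF_q[c_0,\dots,c_{r-2}]$.
Then for all non-torsion $\alpha\in\Kb$, we have
	$$
	\hh(\alpha)\geq\frac{q^{-6r}}{[K(\alpha):K]}.
	$$
\end{theorem}

The hypothesis holds when the $c_i$ are algebraically independent. It also holds for the one-parameter family
$\theta+u\tau^{r-1}+\tau^r$ with $\theta$ transcendental. The dependence on the degree is optimal, as one sees by
solving $\phi_{t^n}(\alpha)=1/u$. In rank $2$, the theorem gives a lower bound depending only on $q$ for the heights of
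points over the function field of an arbitrary curve. (See theorem \ref{thm-rank2}.)

Let us describe the proof. The polynomial $\phi_t$ lifts Frobenius only modulo the ideal $(c_0,\dots,c_{r-2},u)$, which
in generic characteristic does not correspond to a place of $K$. So we first treat the module
	\begin{equation}
	\label{eq-psi}
	\psi_t=u\tau^{r-1}+\tau^r,
	\end{equation}
which lifts Frobenius modulo $u$. In section \ref{sec-frob}, we apply Dobrowolski's method at this one place, using a
congruence which grows along the orbit of the point. Mello \cite{Me} has used such growing congruences over number
fields to obtain bounds of the form $D^{-1}\exp(-c\sqrt{\log D})$. In our case nothing is lost, because the filled
Julia set at infinity contains a disc, and this makes the discriminant bound linear in $N$.

The difficulty in passing from $\psi$ to $\phi$ is that a non-torsion point can specialize to a torsion point. We show
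in section \ref{sec-torsion} that the minimal polynomial of any torsion point of $\psi$ is a product of integer powers
of the polynomials $\psi_b$, and these lift to $\phi$. In section \ref{sec-special}, we compare the minimal polynomial
of a point of very small height with such a lift. The two span a pencil all of whose members have small Mahler
measure. Specializing the pencil then produces more torsion points of $\psi$ than exist.

We emphasize that the transcendental parameter $u$ is essential to the method. We prove nothing about the Carlitz
module or other modules of generic characteristic over global fields, which were Denis's original setting. In rank
$r\geq 3$, we also do not treat arbitrary non-constant families.

\section{Notation}

Let $q$ be a power of a prime $p$, let $r\geq2$, and put $d=q^{r-1}$. Let $k$ and $K=k(u)$ be as above, and let $\bF$
denote the algebraic closure of $\bF_q$ in $k$. We fix an extension $\deg\colon\Kb\to\bQ\cup\{-\infty\}$ of the degree
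in $u$, so that $-\deg$ is a valuation. We also fix a compatible system of powers $u^s\in\Kb$, for $s\in\bQ$.

Until the end of section \ref{sec-special}, $\phi$ denotes a module of the form (\ref{eq-phi}), and $\psi$ denotes the
module (\ref{eq-psi}) over $\bF(u)$. We view $\phi_b$ as an additive polynomial in $x$. Thus
	$$
	\phi_t(x)=x^{qd}+ux^d+\sum_{i=0}^{r-2}c_ix^{q^i},
	$$
and $\phi_b$ is monic whenever $b\in A$ is. Finally, put
	\begin{equation}
	\label{eq-sn}
	s_\infty=-\frac1{d-1},\qquad s_n=s_\infty+\frac{qd-1}{d^n(q-1)(d-1)}\quad(n\geq1).
	\end{equation}
Then $s_1=1/(qd-d)$ and $s_{n+1}=(s_n-1)/d$.

\section{Mahler measures and discriminants}
\label{sec-mahler}

In this section the constants $c_i$ are arbitrary. In particular, everything applies to $\psi$.

\subsection{Gauss norms}
Let $f=a\prod_i(x-\alpha_i)$ be a nonzero polynomial over $\Kb$. For $z\in\Kb$ and a real number $s$, write
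$f(z+X)=\sum_jf_jX^j$ and put
	$$
	\deg_{z,s}(f)=\max_j\,(\deg f_j+js).
	$$
By Gauss's lemma, $\deg_{z,s}$ takes products to sums. Therefore we have
	\begin{equation}
	\label{eq-gauss}
	\deg_{z,s}(f)=\deg a+\sum_i\max\{\deg(\alpha_i-z),s\}.
	\end{equation}
In particular, the number of roots satisfying $\deg(\alpha_i-z)\leq s$ is the right derivative of $\deg_{z,s}(f)$ with
respect to $s$. This is also the largest $j$ at which the maximum above is attained.

For $s\geq s_\infty$, we have $q^is\leq1+ds$ for all $0\leq i\leq r-2$. So for such $s$, we have
	$$
	\deg_{0,s}(\phi_t)=\Theta(s),\qquad\text{where }\Theta(s)=\max\{1+ds,\,qds\}.
	$$
The function $\Theta$ changes slope only at $s_1$. It fixes $s_\infty$, and $\Theta(s)>s$ for $s>s_\infty$. If $g$ is a
nonzero polynomial with $g(0)=0$, then factoring $f$ shows that $\deg_{0,s}(f\circ g)=\deg_{0,s'}(f)$, where
$s'=\deg_{0,s}(g)$. Since $\phi_{t^n}$ is additive, it follows that
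	\begin{equation}
	\label{eq-iterate}
	\deg_{z,s}(\phi_{t^n})=\max\{\deg\phi_{t^n}(z),\,\Theta^{\circ n}(s)\}\qquad(s\geq s_\infty).
	\end{equation}

\subsection{The Mahler measure}
The canonical local height at infinity is
	$$
	\lambda(z)=\lim_{n\to\infty}q^{-rn}\max\{\deg\phi_{t^n}(z),0\}.
	$$
For a nonzero polynomial $f=a\prod_i(x-\alpha_i)$ in $k[u][x]$, define
	$$
	m_\phi(f)=\deg a+\sum_i\lambda(\alpha_i).
	$$
Then $m_\phi(f)\geq0$ and $m_\phi(fg)=m_\phi(f)+m_\phi(g)$. We also have $m_\phi(\phi_b)=0$ for all nonzero $b\in A$.

\begin{lemma}
\label{lem-mahler}
If the coefficients of $f$ are coprime in $k[u]$, then $m_\phi(f)=\sum_i\hh(\alpha_i)$. In particular, if $f$ is
irreducible and $f(\alpha)=0$, then $m_\phi(f)=[K(\alpha):K]\,\hh(\alpha)$.
\end{lemma}

\begin{proof}
Extend each normalized valuation $v$ of $K/k$ to $\Kb$. Then we have
	$$
	\sum_ih(\phi_{t^n}(\alpha_i))=\sum_v\sum_i\max\{-v(\phi_{t^n}(\alpha_i)),0\}.
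	$$
At a finite place $v$, the polynomial $\phi_t$ is monic with integral coefficients. So the inner sum is
$q^{rn}\sum_i\max\{-v(\alpha_i),0\}$, which equals $q^{rn}v(a)$ by Gauss's lemma. The sum of the $v(a)$ over the finite
places is $\deg a$. Now divide by $q^{rn}$ and let $n\to\infty$.
\end{proof}

\subsection{An upper bound for discriminants}
For a general dynamical system, the following inequality has an error term of order $N\log N$ (Baker \cite{Ba}). The
proof below uses the device of replacing points by small discs, as in Favre and Rivera-Letelier \cite{FRL}. Here the
radius can be taken to be independent of $N$.

\begin{proposition}
\label{pro-disc}
For any distinct $z_1,\dots,z_N\in\Kb$, we have
	$$
	\sum_{i\neq j}\deg(z_i-z_j)\leq\frac{N}{d-1}+2N\sum_i\lambda(z_i).
	$$
\end{proposition}

\begin{proof}
Put $\kappa(x,y)=\max\{\deg(x-y),s_\infty\}$. If $\nu$ is a finitely supported real measure on $\Kb$ of total mass zero,
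then
	\begin{equation}
	\label{eq-negative}
	\sum_{x,y}\nu(x)\nu(y)\kappa(x,y)=-\int_{s_\infty}^\infty\sum_B\nu(B)^2\,ds\leq0,
	\end{equation}
where for each $s$, the set $B$ runs over the classes of the equivalence relation $\deg(x-y)\leq s$.

Let $\mu_n$ be the uniform probability measure on the roots of $\phi_{t^n}$, counted with multiplicity. By
(\ref{eq-gauss}) and (\ref{eq-iterate}), we have
	$$
	\sum_y\mu_n(y)\kappa(x,y)=q^{-rn}\max\{\deg\phi_{t^n}(x),s_\infty\}.
	$$
For fixed $x$ this tends to $\lambda(x)$, and on the support of $\mu_n$ it equals $q^{-rn}s_\infty$. Applying
(\ref{eq-negative}) to $\nu=\sum_i\delta_{z_i}-N\mu_n$ and letting $n\to\infty$, we obtain
	$$
	\sum_{i,j}\kappa(z_i,z_j)\leq2N\sum_i\lambda(z_i).
	$$
The diagonal terms add up to $Ns_\infty=-N/(d-1)$, and the result follows.
\end{proof}

\section{The lift of Frobenius and small points of $\psi$}
\label{sec-frob}

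In this section and the next, we take $k=\bF$ and work with the module $\psi$. Our aim here is to prove
theorem \ref{thm-main} in this case.

Let $\alpha\in\Kb$ be a non-torsion point which is integral over $\bF[u]$, and put $\alpha_n=\psi_{t^n}(\alpha)$. The
$\alpha_n$ are distinct and lie in the global field $\bF_q(u,\alpha)$. So by Northcott's theorem, we have
$\hh(\alpha)>0$.

Let $Q$ be the inseparable degree of $\alpha$ over $K$, and put $w=u^{1/Q}$. The minimal polynomial of $\alpha$ over $K$
is the $Q$-th power of a separable irreducible polynomial over $K^{1/Q}=\bF(w)$. Therefore $\alpha$ is separable over
$\bF(w)$ of degree $[K(\alpha):K]/Q$. Let $f_n\in\bF[w][x]$ be the monic minimal polynomial of $\alpha_n$ over $\bF(w)$,
which is again separable. Let $D_n$ be its degree, and put
	$$
	e_n=D_n/D_{n+1},\qquad M_n=QD_n\hh(\alpha_n).
	$$
Then $e_n$ is an integer between $1$ and $q^r$, and we have
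	\begin{equation}
	\label{eq-Mn}
	M_0=[K(\alpha):K]\,\hh(\alpha),\qquad M_{n+1}=q^rM_n/e_n.
	\end{equation}

Let $\sigma$ be an automorphism of $\Kb$ which fixes $w$ and acts on $\bF$ as the $q^r$-th power map. We write
$f^\sigma$ for the result of applying it to the coefficients of a polynomial $f$. Since $\sigma$ commutes with $\psi_t$
and preserves $h$, it preserves $\hh$. So the roots of $f_n^\sigma$ have canonical height $\hh(\alpha_n)$, while those
of $f_{n+1}$ have canonical height $q^r\hh(\alpha_n)$. In particular, these two polynomials have no common root. We can
therefore define a finite number
	$$
	v_n=\min_v\,v\big(f_n^\sigma(\alpha_{n+1})\big),
	$$
where $v$ runs over the extensions to $\Kb$ of the $w$-adic valuation of $\bF(w)$, normalized by $v(w)=1$.

\begin{lemma}
\label{lem-congruence}
We have $v_0\geq1$, and for all $n\geq0$ we have
\begin{enumerate}
\item $v_{n+1}\geq dv_n$;
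\item $v_{n+1}\geq\min\{q^rv_n,Q\}/e_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $w$, we have $f_0^\sigma(\psi_t(x))\equiv f_0^\sigma(x^{q^r})\equiv f_0(x)^{q^r}$. Evaluating at $\alpha$ gives
$v_0\geq1$.

(1): Write $\psi_t(x)=V(x^d)$, where $V(y)=uy+y^q$. Because $\alpha_n$ is separable over $\bF(w)$, it generates the same
field as $\alpha_n^d$. So the minimal polynomial of $\alpha_n^d$ is the polynomial $f_n^{(d)}$ obtained by raising the
coefficients of $f_n$ to the $d$-th power. Now $f_{n+1}(V(y))$ vanishes at $\alpha_n^d$ and is therefore divisible by
$f_n^{(d)}(y)$. Hence $f_{n+1}(\psi_t(x))$ is divisible by $f_n^{(d)}(x^d)=f_n(x)^d$ in $\bF[w][x]$. The inequality
follows on applying $\sigma$ and evaluating at $\alpha_{n+1}$.

(2): Let $\beta$ run over the roots of $f_n$. Then we have
	$$
	f_{n+1}(\psi_t(x))^{e_n}=\prod_\beta\psi_t(x-\beta)\equiv\prod_\beta(x-\beta)^{q^r}=f_n(x)^{q^r}\mod u.
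	$$
This congruence holds over the integral closure of $\bF[w]$ and hence in $\bF[w][x]$. Since $u=w^Q$, the inequality
follows as before.
\end{proof}

\begin{lemma}
\label{lem-upper}
For all $n\geq0$, we have $v_n\leq q^rQ+q^{3r}M_n$.
\end{lemma}

\begin{proof}
The polynomial $g=f_n^\sigma f_{n+1}$ is monic and separable, of degree $N=D_n+D_{n+1}\leq2q^rD_{n+1}$. Let
$z_1,\dots,z_N$ be its roots. Lemma \ref{lem-mahler}, applied to $g^Q\in\bF[u][x]$, gives
	$$
	Q\sum_i\lambda(z_i)=M_n+M_{n+1}\leq2q^rM_n.
	$$
The discriminant of $g$ is a nonzero element of $\bF[w]$. It is divisible by the square of the resultant
$\prod_\beta f_n^\sigma(\beta)$, where $\beta$ now runs over the roots of $f_{n+1}$. So it vanishes to order at least
$2v_nD_{n+1}$ at $w=0$. On the other hand, its degree in $w$ is $Q\sum_{i\neq j}\deg(z_i-z_j)$. By
proposition \ref{pro-disc}, we therefore have
	$$
	2v_nD_{n+1}\leq N(Q+4q^rM_n)\leq2q^rD_{n+1}(Q+4q^rM_n).
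	$$
The result follows because $4\leq q^r$.
\end{proof}

\begin{theorem}
\label{thm-psi}
For every non-torsion point $\alpha$ of $\psi$, we have $[K(\alpha):K]\,\hh(\alpha)\geq q^{-6r}$.
\end{theorem}

\begin{proof}
If $\alpha$ is not integral over $\bF[u]$, then its irreducible polynomial in $\bF[u][x]$ has non-constant leading
coefficient, and lemma \ref{lem-mahler} gives $[K(\alpha):K]\,\hh(\alpha)\geq1$. So we may assume $\alpha$ is integral
and use the notation above.

By lemma \ref{lem-congruence}, the sequence $v_n$ is unbounded. Let $n$ be the least index with $q^rv_n>Q$. For $i<n$,
part (2) of that lemma gives $v_{i+1}\geq q^rv_i/e_i$. So by (\ref{eq-Mn}), we have $M_{i+1}/v_{i+1}\leq M_i/v_i$, and
hence $M_n/v_n\leq M_0$.

Now $d^5=q^{5r-5}\geq2q^{2r}$. So by part (1) of lemma \ref{lem-congruence} and by lemma \ref{lem-upper}, we have
	$$
	2q^{2r}v_n\leq v_{n+5}\leq q^rQ+q^{3r}M_{n+5}\leq q^{2r}v_n+q^{8r}M_n.
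	$$
Therefore $M_0\geq M_n/v_n\geq q^{-6r}$.
\end{proof}

\section{Torsion points of $\psi$}
\label{sec-torsion}

We continue to take $K=\bF(u)$, and we put $G=\Aut(\Kb/K)$. For monic $b\in A$, let $\psi[b]$ denote the set of roots of
$\psi_b$ in $\Kb$, and let $T_b$ denote the subset of points with annihilator exactly $bA$. When $b$ is prime to $t$,
the polynomial $\psi_b$ is separable and $\psi[b]$ is a free $A/b$-module of rank $r$.

We will show that each $T_b$ is a single $G$-orbit. As in Igusa's treatment of modular curves \cite{Ig}, the point is
that inertia at the cusp acts by transvections. For sufficiently generic modules, the Galois groups of torsion were
determined by Breuer \cite{Br}, but his theorem does not apply to $\psi$.

\subsection{Inertia at infinity}
We will repeatedly use the following observation: if $\eta\neq0$ and $\deg\eta<s_1$, then
	\begin{equation}
	\label{eq-expand}
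	\deg\psi_t(\eta)-s_\infty=d\,(\deg\eta-s_\infty).
	\end{equation}
In particular, $\psi[b]^0=\{\zeta\in\psi[b]:\deg\zeta\leq s_\infty\}$ is an $A$-submodule of $\psi[b]$.

\begin{lemma}
\label{lem-newton}
Let $b\in A$ be monic of degree $n\geq1$. Then every element of $\psi[b]$ has degree at most $s_1$, and some element has
degree $s_n$. If $b$ is prime to $t$, then $\psi[b]^0$ has $d^n$ elements and is the kernel of an $A$-linear surjection
$\pi\colon\psi[b]\to A/b$.
\end{lemma}

\begin{proof}
For $s>s_\infty$, the numbers $\deg_{0,s}(\psi_{t^i})=\Theta^{\circ i}(s)$ are strictly increasing in $i$. Therefore
$\deg_{0,s}(\psi_b)=\Theta^{\circ n}(s)$. This function has slope $d^n$ on the interval $(s_\infty,s_n)$, and it changes
slope exactly at $s_n,\dots,s_1$. So by (\ref{eq-gauss}), there are $d^n$ roots of degree at most $s_\infty$, counted
with multiplicity, and the degrees of the other roots are exactly $s_n,\dots,s_1$.

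Suppose $b$ is prime to $t$, and let $l^e$ be a prime power exactly dividing $b$. Applying the count above to $l$, we
see that $\psi[l^e]^0$ is a sum of $r-1$ cyclic modules. Applying it to $l^e$, we see that each of them is isomorphic to
$A/l^e$. Since the ring $A/l^e$ is self-injective, $\psi[l^e]^0$ is a direct summand of $\psi[l^e]$, and the quotient is
free of rank $1$. Taking the sum over all $l$ gives $\pi$.
\end{proof}

Embed $\Kb$, compatibly with $\deg$, in an algebraic closure $\Omega$ of $\bF((1/u))$. Let $K^{\mathrm{t}}$ be the field
obtained from $\bF((1/u))$ by adjoining the $u^{1/m}$ for $m$ prime to $p$, and let $I\subseteq G$ be the image of
$\Aut(\Omega/K^{\mathrm{t}})$. The elements of $I$ preserve $\deg$, and they fix $\bF$ and all the $u^s$. Every nonzero
$z\in\Kb$ is the sum of a monomial $au^s$, with $a\in\bF$, and an element of lower degree. So for $\gamma\in I$, we have
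	\begin{equation}
	\label{eq-wild}
	\deg(\gamma z-z)<\deg z.
	\end{equation}

\begin{lemma}
\label{lem-inertia}
The group $I$ acts trivially on $\psi[t^e]$ for all $e$. If $b$ is non-constant and prime to $t$, then for every
$\eta\in\ker\pi$, some element of $I$ acts on $\psi[b]$ by $\zeta\mapsto\zeta+\pi(\zeta)\eta$.
\end{lemma}

\begin{proof}
Let $\zeta$ be any torsion point, let $\gamma\in I$, and put $\xi=\gamma\zeta-\zeta$. By (\ref{eq-wild}) and
lemma \ref{lem-newton}, we have $\deg\psi_{t^i}(\xi)<s_1$ for all $i\geq0$. So (\ref{eq-expand}) forces
$\deg\xi\leq s_\infty$. It also shows that if $\xi\neq0$, then $\psi_{t^i}(\xi)\neq0$ for all $i$. This proves the first
statement.

Now let $b$ be prime to $t$, of degree $n\geq 1$, and suppose $\zeta\in\psi[b]^0$. Then $\deg\xi<s_\infty$ by
(\ref{eq-wild}). If $\xi$ were nonzero, the degrees of the $\psi_{t^i}(\xi)$ would be strictly decreasing. As
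$b(0)\neq0$, this would contradict $\psi_b(\xi)=0$. So $\gamma-1$ kills $\ker\pi$ and maps $\psi[b]$ into $\ker\pi$. In
other words, $\gamma$ acts as one of the $d^n$ maps in the statement.

To see that they all occur, take $\zeta\in\psi[b]$ of degree $s_n$. The value group of $K^{\mathrm{t}}$ is $\bZ_{(p)}$,
and by (\ref{eq-sn}), the order of $s_n$ in $\bQ/\bZ_{(p)}$ is $d^n$. Therefore
$[K^{\mathrm{t}}(\zeta):K^{\mathrm{t}}]\geq d^n$. Since $\zeta$ is separable, its $I$-orbit has at least $d^n$ elements.
\end{proof}

\subsection{Minimal polynomials of torsion points}

\begin{proposition}
\label{pro-transitive}
For every monic $b\in A$, the set $T_b$ is a single $G$-orbit.
\end{proposition}

\begin{proof}
Let $G_0$ be the subgroup of $G$ generated by the conjugates of $I$. Suppose first that $b$ is non-constant and prime to
$t$. We will show that $G_0$ is transitive on $T_b$.

Let $g\in G$, and put $\pi'=\pi\circ g$. Conjugating lemma \ref{lem-inertia} by $g$, we see that $G_0$ induces all the
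maps
	\begin{equation}
	\label{eq-transvection}
	\zeta\mapsto\zeta+\pi'(\zeta)\eta,\qquad\eta\in\ker\pi'.
	\end{equation}
The maps $\pi\circ g$ have no common zero other than $0$. Indeed, a common zero is integral over $\bF[u]$ and all its
conjugates have negative degree, so its minimal polynomial is $x$.

Let $l^e$ be a prime power exactly dividing $b$. By the above, we can choose $r$ of the maps $\pi\circ g$ which have no
nonzero common zero on $\psi[l]$. Their reductions modulo $l^e$ then define an injection, and hence an isomorphism,
$\psi[l^e]\to(A/l^e)^r$. In (\ref{eq-transvection}), take $\pi'$ to be one of these $r$ maps and take
$\eta\in\psi[l^e]\cap\ker\pi'$. The resulting maps are trivial on the other primary components of $\psi[b]$, and on
$\psi[l^e]$ they include all the elementary matrices. These generate $\SL_r(A/l^e)$. So the image of $G_0$ contains
$\SL_r(A/b)$, which is transitive on $T_b$ because $r\geq2$.

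Next, for $e\geq1$, the set $T_{t^e}$ is the set of roots of
	$$
	\psi_{t^e}(x)/\psi_{t^{e-1}}(x)^d=\psi_{t^{e-1}}(x)^{qd-d}+u.
	$$
This polynomial is Eisenstein at $u$, and so $G$ is transitive on $T_{t^e}$. Finally, for $b$ prime to $t$, we have
$T_{t^eb}=T_{t^e}+T_b$, and $G_0$ acts trivially on $T_{t^e}$ by lemma \ref{lem-inertia}. Therefore $G$ is transitive on
$T_{t^eb}$.
\end{proof}

\begin{corollary}
\label{cor-small}
Let $\mathcal{S}$ be the set of nonzero $f\in\bF[u][x]$ with $m_\psi(f)<q^{-6r}$.
\begin{enumerate}
\item Every $f\in\mathcal{S}$ is of the form $a\prod_b\psi_b^{n_b}$, where $a\in\bF^*$, the product is over finitely
many monic $b\in A$, and $n_b\in\bZ$.
\item Up to scalars, $\mathcal{S}$ has only finitely many elements of any given degree in $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Psi_b\in\bF[u][x]$ be the common monic minimal polynomial of the points of $T_b$. Every irreducible factor of an
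element of $\mathcal{S}$ lies in $\mathcal{S}$. Such a factor cannot lie in $\bF[u]$, and so by lemma \ref{lem-mahler}
and theorem \ref{thm-psi}, it is a scalar multiple of some $\Psi_b$. The set $T_b$ has at least $\#(A/b)^*$ elements,
and this number tends to infinity with the degree of $b$. This proves (2).

For (1), it is enough to consider $f=\Psi_b$. Every irreducible factor of $\psi_b$ is of the form $\Psi_{b'}$ with
$b'\mid b$. So by induction on the degree of $b$, it is enough to show that $\Psi_b^2$ does not divide $\psi_b$. If $b$
is prime to $t$, this holds because $\psi_b$ is separable. Otherwise, we have $\psi_b=u\psi_{b/t}^d+\psi_{b/t}^{qd}$, and
so $\partial\psi_b/\partial u=\psi_{b/t}^d$. This does not vanish on $T_b$, and hence is not divisible by $\Psi_b$.
\end{proof}

\section{Specialization}
\label{sec-special}

We now return to a general field $k$ and to a module $\phi$ satisfying the hypothesis of theorem \ref{thm-main}. That
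hypothesis gives an $\bF_q$-algebra homomorphism $\bF_q[c_0,\dots,c_{r-2}]\to\bF$ killing all the $c_i$. By Chevalley's
extension theorem, it extends to a place $\Ou\to\bF$, where $\Ou$ is a valuation ring of $k$. The ring $\Ou$ contains
$\bF$, and after composing with an automorphism of $\bF$, we may assume that the place is the identity on $\bF$.

Let $R\subseteq\Kb$ be the ring of finite sums $\sum_sa_su^s$, with $a_s\in\Ou$ and $s\in\bQ$. It is closed under taking
$d$-th roots. Applying the place to the coefficients defines a ring homomorphism $z\mapsto\bar z$ from $R$ to
$\overline{\bF(u)}$, which we extend to polynomials. We have $\deg\bar z\leq\deg z$ and $\bar\phi_b=\psi_b$.

We will express $m_\phi$ and $m_\psi$ as limits of averages of Gauss norms, over discs which correspond to each other
under specialization. They can then be compared term by term.

\subsection{A common system of discs}

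\begin{lemma}
\label{lem-discs}
Let $z\in R$ satisfy $\deg z\leq s_1$. Let $s_\infty<s\leq0$, and put $s'=(s-1)/d$. Then there are elements
$y_1,\dots,y_q\in R$ of degree at most $s_1$ such that for all $\alpha\in\Kb$, we have
	\begin{align*}
	\max\{\deg(\phi_t(\alpha)-z),s\}&=d\sum_{j=1}^q\max\{\deg(\alpha-y_j),s'\},\\
	\max\{\deg(\psi_t(\alpha)-\bar z),s\}&=d\sum_{j=1}^q\max\{\deg(\alpha-\bar y_j),s'\}.
	\end{align*}
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_q\in\bF$ be the roots of $X^q+X$. Fix $j$, and start with $y=a_ju^{s_1}$. Then $y^{qd}+uy^d=0$, and so
the error $\epsilon=z-\phi_t(y)$ has degree at most $q^{r-2}s_1<1$. If it is nonzero, replace $y$ with $y+\delta$, where
$\delta=(\epsilon/u)^{1/d}\in R$. We have $\deg\delta=(\deg\epsilon-1)/d<0$. The new error is
$-\delta^{qd}-\sum_ic_i\delta^{q^i}$, which has degree at most $\deg\delta$. We can repeat this step. Since the iterates
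of the map $e\mapsto(e-1)/d$ converge to $s_\infty<s$, after finitely many steps we reach an element $y_j\in R$
satisfying
	\begin{equation}
	\label{eq-approx}
	\deg(\phi_t(y_j)-z)\leq s,\qquad\deg(y_j-a_ju^{s_1})<0.
	\end{equation}

Put $g(x)=\phi_t(x)-z$. We have $s_\infty<s'<0$ and $\Theta(s')=s$. Since $g(\alpha+X)=g(\alpha)+\phi_t(X)$, the left
side of the first identity is $\deg_{\alpha,s'}(g)$. When $\alpha=y_j$, this equals $s$, and the last term of
$g(y_j+X)$ attaining the maximum is $uX^d$. So $g$ has exactly $d$ roots in the disc $\deg(x-y_j)\leq s'$. These $q$
discs are disjoint by (\ref{eq-approx}), and hence they contain all the roots of $g$. The first identity now follows
from (\ref{eq-gauss}).

The inequalities (\ref{eq-approx}) remain true for $\psi$, $\bar z$ and $\bar y_j$. So the same argument proves the
second identity.
\end{proof}

Put $\rho_0=0$ and $\rho_{n+1}=(\rho_n-1)/d$. Define finite families $Z_n$ of $q^n$ elements of $R$ by letting
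$Z_0=\{0\}$, and letting $Z_{n+1}$ consist of the elements given by lemma \ref{lem-discs} for $s=\rho_n$ and all
$z\in Z_n$.

\begin{lemma}
\label{lem-average}
For all nonzero $f\in k[u][x]$ and $g\in\bF[u][x]$, we have
	$$
	m_\phi(f)=\lim_{n\to\infty}q^{-n}\sum_{z\in Z_n}\deg_{z,\rho_n}(f),\qquad
	m_\psi(g)=\lim_{n\to\infty}q^{-n}\sum_{z\in Z_n}\deg_{\bar z,\rho_n}(g).
	$$
\end{lemma}

\begin{proof}
By lemma \ref{lem-discs} and induction on $n$, we have
	$$
	\max\{\deg\phi_{t^n}(\alpha),0\}=d^n\sum_{z\in Z_n}\max\{\deg(\alpha-z),\rho_n\}.
	$$
Divide by $q^{rn}=(qd)^n$, sum over the roots $\alpha$ of $f$, and apply (\ref{eq-gauss}). The proof for $\psi$ is the
same.
\end{proof}

\begin{proposition}
\label{pro-pencil}
Let $f\in\Ou[u][x]$ satisfy $\bar f\neq0$.
\begin{enumerate}
\item We have $m_\psi(\bar f)\leq m_\phi(f)$.
\item If $g\in\Ou[u][x]$ satisfies $\bar g=\bar f$, then every nonzero $k$-linear combination $F$ of $f$ and $g$
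satisfies $m_\phi(F)\leq m_\phi(f)+m_\phi(g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): For $z\in R$, the coefficients of $f(z+X)$ lie in $R$ and specialize to those of $\bar f(\bar z+X)$. Therefore
$\deg_{\bar z,\rho}(\bar f)\leq\deg_{z,\rho}(f)$ for all $\rho$. Now apply lemma \ref{lem-average}.

(2): Both $\deg_{z,\rho}(f)$ and $\deg_{z,\rho}(g)$ are at least $\deg_{\bar z,\rho}(\bar f)$. Since $\deg$ vanishes on
$k^*$, we have
	$$
	\deg_{z,\rho}(F)\leq\max\{\deg_{z,\rho}(f),\deg_{z,\rho}(g)\}
	\leq\deg_{z,\rho}(f)+\deg_{z,\rho}(g)-\deg_{\bar z,\rho}(\bar f).
	$$
So lemma \ref{lem-average} gives $m_\phi(F)\leq m_\phi(f)+m_\phi(g)-m_\psi(\bar f)$, and we have $m_\psi(\bar f)\geq0$.
\end{proof}

\subsection{Proof of theorem \ref{thm-main}}
Let $\alpha$ be a non-torsion point of $\phi$, and let $f\in k[u][x]$ be an irreducible polynomial vanishing at $\alpha$.
By lemma \ref{lem-mahler}, we need to show that $m_\phi(f)\geq q^{-6r}$. Suppose this is false.

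Since $\Ou$ is a valuation ring, we can scale $f$ by an element of $k^*$ so that $f\in\Ou[u][x]$ and $\bar f\neq0$. By
part (1) of proposition \ref{pro-pencil}, $\bar f$ lies in the set $\mathcal{S}$ of corollary \ref{cor-small}. So after
scaling by an element of $\bF^*$, we have $\bar f=\prod_b\psi_b^{n_b}$. Put
	$$
	F_1=\prod_{n_b>0}\phi_b^{n_b},\qquad F_2=f\prod_{n_b<0}\phi_b^{-n_b}.
	$$
Then $\bar F_1=\bar F_2\neq0$, and we have $m_\phi(F_1)=0$ and $m_\phi(F_2)=m_\phi(f)$. By part (2) of
proposition \ref{pro-pencil}, every nonzero element $F$ of the space $W=kF_1+kF_2$ satisfies $m_\phi(F)<q^{-6r}$.

The space $W$ has dimension $2$, because $\alpha$ is a root of $F_2$ but not of $F_1$. The polynomial $F_1$ is monic in
$x$, say of degree $N$. Subtracting a multiple of $F_1$ from $F_2$ and scaling, we obtain an element
$F_3\in W\cap\Ou[u][x]$ with $\bar F_3\neq0$ in which the coefficient of the monomial $u^0x^N$ is zero. Then the
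polynomials
	$$
	\bar F_1+a\bar F_3\qquad(a\in\bF)
	$$
are pairwise non-proportional, and their degrees in $x$ are bounded. They are the specializations of the elements
$F_1+aF_3$ of $W$, and so they all lie in $\mathcal{S}$, by part (1) of proposition \ref{pro-pencil}. Since $\bF$ is
infinite, this contradicts part (2) of corollary \ref{cor-small}. \qed

\section{Finitely generated fields}
\label{sec-fg}

Let $L$ be a finitely generated field of transcendence degree $n$ over $\bF_q$. Let $V$ be a normal projective model of
$L$, and let $H$ be an ample divisor on $V$. Recall that the associated Weil height $h$ on $\overline{L}$ is defined
using the valuations attached to the prime divisors $Y$ of $V$, weighted by their degrees $(Y\cdot H^{n-1})$. (See
\cite{Gh}, section 2.)

Let $z_1,\dots,z_{n-1},u$ be a transcendence basis of $L$, and let $L_0$ be the field it generates over $\bF_q$. Let $k$
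be the algebraic closure of $\bF_q(z_1,\dots,z_{n-1})$ in $\overline{L}$. Then $\overline{L}$ is an algebraic closure
of $K=k(u)$. We write $h_u$ for the Weil height on it which was used in the previous sections. The following comparison
is standard.

\begin{lemma}
\label{lem-compare}
There is a constant $C$ such that $h_u\leq Ch$ on $\overline{L}$.
\end{lemma}

\begin{proof}
Choose $e\geq 1$ such that each $z_i$ is a ratio of two sections of $\Ou_V(eH)$. Let $\alpha\in\overline{L}$, and put
$L'=L(\alpha)$. Choose a normal projective model $V'$ of $L'$ which maps to $V$ and on which
$\alpha,z_1,\dots,z_{n-1}$ define morphisms to $\bP^1$. Let $P,P_1,\dots,P_{n-1}$ be their divisors of poles, and let
$H'$ be the pull-back of $H$. All these divisors are nef. By the projection formula, we have
	$$
	[L':L]\,h(\alpha)=(P\cdot H'^{\,n-1}).
	$$
Restricting to the generic fiber of $(z_1,\dots,z_{n-1})\colon V'\to(\bP^1)^{n-1}$, we also have
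	$$
	[L':L_0]\,h_u(\alpha)=(P\cdot P_1\cdots P_{n-1}).
	$$
Each $eH'-P_i$ is linearly equivalent to an effective divisor. Replacing the $P_i$ with $eH'$ one at a time, we obtain
$(P\cdot P_1\cdots P_{n-1})\leq e^{n-1}(P\cdot H'^{\,n-1})$. So we can take $C=e^{n-1}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-generic}]
We may replace $L$ with a finite extension, $V$ with its normalization in that extension, and $H$ with its pull-back.
This changes heights and degrees only by bounded factors. Canonical heights are preserved by isomorphisms of Drinfeld
modules. So we may assume
	$$
	\phi_t=\theta+g_1\tau+\cdots+g_{r-1}\tau^{r-1}+\tau^r,
	$$
with $\theta,g_1,\dots,g_{r-1}\in L$ algebraically independent. Choose the transcendence basis above so that
$u=g_{r-1}$ and so that $\theta,g_1,\dots,g_{r-2}$ are among the $z_i$. Then $\phi$ satisfies the hypothesis of
theorem \ref{thm-main}. Let $\hh_u$ be the canonical height associated to $h_u$. By lemma \ref{lem-compare}, for any
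non-torsion $\alpha$ we have
	$$
	C\hh(\alpha)\geq\hh_u(\alpha)\geq\frac{q^{-6r}}{[K(\alpha):K]}\geq\frac{q^{-6r}}{[L:L_0]\,[L(\alpha):L]},
	$$
where the last inequality holds because $L_0\subseteq K$.
\end{proof}

\section{A uniform bound in the rank $2$ case}

In rank $2$, every non-constant family is of the form (\ref{eq-phi}) after a base change of bounded degree. So
theorem \ref{thm-main} gives a bound which is independent of both the module and the base curve.

\begin{theorem}
\label{thm-rank2}
Let $X$ be a smooth projective connected curve over $k$, and let $\theta\in k$ be transcendental over $\bF_q$. Let
$\phi_t=\theta+g\tau+\Delta\tau^2$ define a rank $2$ Drinfeld module over $k(X)$ whose $j$-invariant $g^{q+1}/\Delta$ is
not constant. Then for every non-torsion $\alpha\in k(X)$, we have
	$$
	\lim_{n\to\infty}q^{-2n}\deg_X\phi_{t^n}(\alpha)\geq q^{-14},
	$$
where $\deg_X$ denotes the degree of the divisor of poles on $X$.
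\end{theorem}

\begin{proof}
Choose $\gamma$ with $\gamma^{q^2-1}=\Delta$, and put $L'=k(X)(\gamma)$ and $u=g\gamma^{1-q}$. Then
$\gamma\phi_t\gamma^{-1}=\theta+u\tau+\tau^2$, and $u$ is not constant because $u^{q+1}=j$. Theorem \ref{thm-main}
applies to this module over $K=k(u)$ and to its non-torsion point $\gamma\alpha\in L'$. The limit in the statement is
equal to
	$$
	\frac{[L':K]}{[L':k(X)]}\,\hh(\gamma\alpha).
	$$
We have $[L':K]\geq[K(\gamma\alpha):K]$ and $[L':k(X)]\leq q^2$. So the limit is at least $q^{-12}/q^2$.
\end{proof}

\end{document}
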